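# Dipolar ground states of the Kagome antiferromagnet: line currents, a narrow threshold and six-sublattice states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove which order the untruncated dipolar interaction $D$ selects in the classical Kagome Heisenberg antiferromagnet with exchange $J$. Writing the spins as currents along the straight lines of the lattice, we show that for $J>0.181D$ the only ground states are two coplanar vortex states. The threshold cannot be lowered below $0.1783D$. Just below this value a six-sublattice state lies under every three-sublattice state. A second six-sublattice state lies under the accepted ferrimagnetic ground state for $-0.18D\le J\le-0.006D$. Both findings correct the published phase diagram. We also obtain an explicit gap for all harmonic spin-waves of the vortex state, and its exact magnetization curve in a field normal to the plane.

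## I. Introduction

Nearest-neighbor exchange leaves the Kagome antiferromagnet with a macroscopic set of classical ground states [1], so weak interactions can decide its low-temperature order. In SrCr$_{8-x}$Ga$_{4+x}$O$_{19}$ (SCGO) the dipolar energy is $D=\mu^2/a^3\simeq0.4$ K. Gov [2] proposed that it produces an ordered phase, with moments normal to the planes and gapless, linearly dispersing spin-waves. In that proposal the direction of the moments was assumed, and the exchange was left out of the effective Hamiltonian.

Later work has been mostly numerical. For moments held normal to the plane, the best candidate has twelve sites per cell [3]. For Heisenberg spins, Maksymenko, Chandra and Moessner [4] evaluated the Luttinger-Tisza spectrum [5] numerically and ran simulations. They reported a coplanar $120^\circ$ state for $J/D>0.1765$, a three-sublattice ferrimagnet for all $J/D<0.018$, and an unresolved regime in between. The ferrimagnet at $J=0$ was also found in Refs. [6,7]. The lowest spin-wave band of the $120^\circ$ state is known exactly when the dipolar coupling is cut off at nearest neighbors, and numerically otherwise [8]. We know of no proof of a ground state with the full interaction.

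We keep both interactions, with no cut-off, and establish the following.

1. For $J>0.181D$ the two $120^\circ$ vortex states are the only ground states. For $J<0.17832D$ they are not ground states.
2. For $0.17762D<J<0.17832D$ no three-sublattice state is a ground state.
3. For $-0.18D\le J\le-0.006D$ the ferrimagnet of Ref. [4] is not a ground state.
4. For $J>0.181D$ every harmonic magnon of the vortex state has energy at least $S^{-1}\sqrt{6D(J-0.181D)}$.

The proof of the first statement verifies the Luttinger-Tisza condition analytically at all wave vectors. It uses Ewald's splitting, whose smooth part is positive as in Onsager's stability argument [9]. It also uses bond charges, in the spirit of the dumbbell picture of spin ice [10]. The new ingredient is an almost exact degeneracy of currents on the Kagome lines, which gives both the bound and the competing states. All constants come from a few terms of explicit series.

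## II. Dipolar Line Currents

We set $a=D=1$ and take unit vectors $\mathbf s_i$ with

$$H=J\sum_{\langle ij\rangle}\mathbf s_i\cdot\mathbf s_j+\sum_{i<j}\mathbf s_i\cdot T(\mathbf r_{ij})\,\mathbf s_j,\qquad T(\mathbf r)=\frac{1-3\hat{\mathbf r}\hat{\mathbf r}}{r^3}.\tag{1}$$

Configurations are periodic, with an arbitrary period. Sums and inner products run over one period of $N$ spins, and the couplings include all periodic images. A ground state minimizes $H/N$ among all such configurations. The normal components $z_i$ decouple from the in-plane ones in (1).

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the unit vectors at angles $0^\circ,120^\circ,240^\circ$, and let $(\alpha,\beta,\gamma)$ be cyclic. The lattice consists of three families of straight lines. The $\alpha$-lines run along $\mathbf e_\alpha$, are $\sqrt3$ apart, and carry sites at unit spacing. Sublattice $\alpha$ consists of the sites where a $\beta$-line crosses a $\gamma$-line. There we write the in-plane part of the spin as

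$$p_\beta\mathbf e_\beta+p_\gamma\mathbf e_\gamma .$$

We call $p_\alpha$ the *current* on an $\alpha$-line. The *charge* $q$ of a bond is the increment of the current across it, taken along $\mathbf e_\alpha$.

The vortex state $\mathbf s^0$ equals $\mathbf e_\alpha$ on sublattice $\alpha$, so all its currents are $-1$. Up to scale, it is the only in-plane three-sublattice pattern invariant under the $120^\circ$ rotation about a hexagon center and the mirror through that center along $\mathbf e_1$. It is therefore an eigenvector of every periodic coupling with these symmetries. Write $2H=\langle s,As\rangle$, $As^0=\lambda s^0$ and $M=A-\lambda$. The energy per spin above the vortex state is

$$\mathcal E(s)=\langle s,Ms\rangle/2N .$$

### A. The field of one line

Put a unit current on a single $\alpha$-line and apply $M$. At a site a distance $|n|\sqrt3/2$ from the line, the result is parallel to $\mathbf e_\alpha$ by mirror symmetry. Call it $\rho_n\mathbf e_\alpha$. Poisson summation gives the dipolar part, for $n\ge1$, in terms of the Bessel function $K_0$:

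$$R_n=16\pi^2\sum_{m\ge1}(-1)^{mn}m^2K_0(\sqrt3\pi mn).\tag{2}$$

Thus $\rho_0=2J-4\zeta(3)-\lambda$, $\rho_{\pm1}=2J+R_1$, and $\rho_n=R_{|n|}$ otherwise. The condition $Ms^0=0$ says that the sums over even and odd $n$ agree:

$$\sum_{n\text{ even}}\rho_n=\sum_{n\text{ odd}}\rho_n=4(J-J_*),\qquad J_*=-\frac12\sum_{n=1,3,\dots}R_n .\tag{3}$$

From $K_0(\sqrt3\pi)=2.27949\times10^{-3}$, $K_0(2\sqrt3\pi)=7.056\times10^{-6}$ and $K_0(3\sqrt3\pi)=2.5\times10^{-8}$ we obtain

$$J_*=0.177772,\qquad \kappa\equiv R_2+R_6+\dots=0.001114,\qquad \lambda=-2J-4.09491 .\tag{4}$$

At $J=J_*$ a uniform current on a whole family of lines is an exact zero mode of $M$. A current on a single line is nearly one.

### B. The ground state

Let $\mathbf L$ be the total spin of a triangle and $C$ the sum of its three bond charges. Put $\Lambda^2=\sum_\triangle|\mathbf L|^2$, over triangles of both orientations, and $Q^2=\sum_{\rm bonds}q^2$. Our main result is that, for every real $J$ and every periodic vector field $s$,

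$$\boxed{\ \langle s,Ms\rangle\ \ge\ (J-0.181)\,\Lambda^2+0.15\,Q^2+\sum_\triangle C^2+2\|z\|^2\ }\tag{5}$$

For $J>0.181$ this gives $\mathcal E\ge0$, and equality requires $z=q=\mathbf L=0$. The currents are then constant along each line and equal on the three sides of each triangle. Hence they are all equal, and $s=\pm s^0$.

### C. Derivation of the bound

Let $\mathcal N$ be the nearest-neighbor adjacency matrix. Then $\Lambda^2=\langle s,(\mathcal N+2)s\rangle$ and $-2\le\mathcal N\le4$. Define

$$B(r)=\frac{\operatorname{erfc}r}{r^3}+\frac{2e^{-r^2}}{\sqrt\pi\,r^2},\qquad E(r)=3B(r)+\frac{4e^{-r^2}}{\sqrt\pi}.$$

| $r^2$ | 1 | 3 | 4 | 7 | 9 | 12 | 13 |
|---|---|---|---|---|---|---|---|
| $B$ | 0.572407 | 0.021479 | 0.005751 | 0.000157 | 0.000016 | $6\times10^{-7}$ | $2\times10^{-7}$ |
| $E$ | 2.547435 | 0.176796 | 0.058588 | 0.002528 | 0.000327 | $1.6\times10^{-5}$ | $6\times10^{-6}$ |

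All separations belong to the triangular lattice of unit spacing. Its points with $r^2\ge16$ contribute less than $4\times10^{-5}$ to $\sum r^2(B+E)$. This tail is included in the rounded bounds below.

**Normal components.** The kernel $r^{-3}-B=(4/\sqrt\pi)\int_0^1t^2e^{-t^2r^2}dt$ is positive semidefinite, with value $4/(3\sqrt\pi)<0.753$ at $r=0$. The nearest-neighbor part of $B$ is at least $-2B(1)>-1.145$ as an operator. The remaining part has row sum $4B(\sqrt3)+6B(2)+\dots<0.123$. With (4), the normal block of $M$ therefore obeys

$$M_z\ge J(\mathcal N+2)+2 .\tag{6}$$

For the rest of the derivation $s$ lies in the plane.

**Splitting.** Write $T=T_s+T_l$, with $T_s=B-E\,\hat{\mathbf r}\hat{\mathbf r}$ and $T_l=-\nabla\nabla(\operatorname{erf}r/r)$. We include the value of $T_l$ at $r=0$, and call $\epsilon$ its eigenvalue on $s^0$. Then

$$M=V+(J-J_s)(\mathcal N+2)+(T_l-\epsilon),\qquad V=T_s+J_s\mathcal N-\lambda_s ,\tag{7}$$

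where $\lambda_s$ is fixed by $Vs^0=0$.

In this subsection $\rho_n$ denotes the line field of $V$. We choose $J_s$ so that its odd sum vanishes. As in (3), its even sum then vanishes too. The table gives $\rho_1=2J_s-0.355350$, $\rho_2=0.001089$ and $|\rho_3|<7\times10^{-6}$. Consequently

$$J_s=0.17768<0.1777,\qquad \Theta\equiv\sum_{n\ge2}\frac{n^2}{4}|\rho_n|<0.00112 .\tag{8}$$

Let $Y^2$ be the sum of $(p-p')^2$ over all pairs of sites directly opposite each other on adjacent parallel lines. We expand $\langle s,Vs\rangle$ in the currents.

**Parallel lines.** Let $V_n(m)$, for even $n$, be the coupling of two currents at transverse distance $|n|\sqrt3/2$ and longitudinal offset $m$. It is even in $m$ and sums to $\rho_n$. With $\nabla_mp(x)=p(x+m)-p(x)$,

$$\sum_{x,m}p(x)V_n(m)p'(x+m)=\rho_n\sum_xp\,p'-\sum_{m\ge1}V_n(m)\sum_x\nabla_mp\,\nabla_mp' .$$

The first terms, summed over all lines and all $n$, are at least $-\Theta Y^2$. This follows from $\sum_{\rm even}\rho_n=0$, since a difference across $n/2$ line spacings has norm at most $nY/2$.

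For $n=0$ we have $V_0(1)<-1.797$ and $V_0(m)<0$ for $m\ge2$. The second term is then at least $1.797\,Q^2$.

For $n\neq0$ we use $\|\nabla_mp\|\le m\|q\|$. These second terms total at most $0.029\,Q^2$ in modulus, because

$$\sum_{n\ne0}\sum_{m\ge1}m^2|V_n(m)|=2(0.00890+4\times0.00129+\dots)<0.029 .$$

**Crossing lines.** Take an ordered pair of lines, of different types $\alpha$ and $\beta$, crossing at $o$. Let $p(m)$ and $p'(n)$ be their currents at $o+m\mathbf e_\alpha$ and $o+n\mathbf e_\beta$. With $r^2=m^2+mn+n^2>0$, the coupling is

$$F(m,n)=-\frac B2+\frac{E}{r^2}\Big(m+\frac n2\Big)\Big(n+\frac m2\Big)-\frac{J_s}{2}\delta_{r,1},$$

and $F(0,0)=\lambda_s/2$. Since $\mathbf e_\alpha\cdot\mathbf e_\beta=-1/2$, we have $\sum_mF(m,n)=-\rho_n/2$, and so $\sum_{m,n}F=0$. Putting $\delta p(m)=p(m)-p(0)$ gives the identity

$$\sum_{m,n}pFp'=\sum_{mn\ne0}F\,\delta p\,\delta p'-\frac12\sum_n\rho_n\big[p(0)p'(n)+p'(0)p(n)\big].\tag{9}$$

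The terms $(m,n)=\pm(1,-1)$ couple two charges of the same triangle. Summed over the lattice they give $f(\sum_\triangle C^2-Q^2)$, with $f=-F(1,-1)=1.0119$.

For the other terms of the first sum, $|\delta p(m)\,\delta p'(n)|$ is at most $|mn|/2$ times the sum of two mean squared charges. The means are taken over the $|m|$ and the $|n|$ bonds involved. Crossings of a given type occur at every second site of a line, so the windows belonging to $\pm m$ cover each bond $|m|$ times. These terms therefore total at most $Q^2\sum_{r>1}|mnF|$ in modulus. The entries are:

| $(m,n)$ | $(1,1)$ | $(2,-1)$ | $(2,-2)$ | $(2,1)$ | $(3,-1)$ | $(3,-2)$ | $(3,-3)$ |
|---|---|---|---|---|---|---|---|
| multiplicity | 2 | 4 | 2 | 4 | 4 | 4 | 2 |
| $\lvert mnF\rvert$ | 0.12186 | 0.02148 | 0.07009 | 0.00346 | 0.00112 | 0.00264 | 0.00081 |

Since $|mn|\le r^2$, the points with $r^2\ge12$ add less than $0.003$. Hence $\sum_{r>1}|mnF|<0.504$.

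For the last sum in (9), the vanishing of the even and odd sums of $\rho_n$ gives

$$\rho_n=\eta_{n+2}-2\eta_n+\eta_{n-2},\qquad \eta_n=\sum_{j\ge1}j\rho_{|n|+2j},\qquad \sum_n|\eta_n|\le\Theta .$$

Sum by parts along each $\beta$-line. Both $p_\alpha$ and $p_\beta$ then appear through their differences over the step $2\mathbf e_\beta$. With subscripts marking the contribution of one family, these have norms at most $Y_\alpha+Q_\alpha$ and $\sqrt2\,Q_\beta$. The six ordered pairs of families contribute at most $2\sqrt2\,\Theta\,Q(Y+Q)$.

As $1.797-1.012-0.504-0.029>0.25$, we have shown

$$\langle s,Vs\rangle\ge0.25\,Q^2+\sum_\triangle C^2-\Theta\,(Y^2+3QY+3Q^2).\tag{10}$$

**Triangle variables.** Let $c_\alpha$ and $q_\alpha$ be the mean current and the charge of side $\alpha$ of a triangle. At its corner on sublattice $\alpha$,

$$p_\beta=c_\beta+\sigma q_\beta/2,\qquad p_\gamma=c_\gamma-\sigma q_\gamma/2,$$

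where $\sigma=\pm1$ is the orientation of the triangle. Also

$$\mathbf L=2\sum_\alpha c_\alpha\mathbf e_\alpha,\qquad |\mathbf L|^2=2\sum_\alpha(c_\beta-c_\gamma)^2 .$$

Each pair in $Y^2$ joins the $\alpha$-sides of two triangles that share their corner on sublattice $\alpha$. Let $\psi=(p_\beta+p_\gamma)/2$ at that corner, and use $(p-p')^2\le2(p-\psi)^2+2(p'-\psi)^2$. This gives

$$Y^2\le\sum_\triangle\sum_\alpha\Big\{\big[\mathbf L\cdot\mathbf e_\alpha-\sigma(q_\beta-q_\gamma)/2\big]^2+q_\alpha^2\Big\}\le\Big(\sqrt{3/2}\,\Lambda+\sqrt{7/4}\,Q\Big)^2 .$$

It follows that

$$Y^2+3QY+3Q^2\le W^2,\qquad W\equiv1.23\,\Lambda+3Q .\tag{11}$$

**The smooth part.** Take a Bloch wave $\mathbf u_\alpha e^{i\mathbf k\cdot\mathbf r}$ on sublattice $\alpha$. Here $\mathbf k$ lies in the Brillouin zone, so $k_\gamma=\mathbf k\cdot\mathbf e_\gamma$ obeys $|k_\gamma|\le2\pi/3$. Place the origin at a hexagon center. Per unit cell,

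$$\langle u,T_lu\rangle=\sqrt{\frac\pi3}\int_1^\infty d\tau\sum_{\mathbf G}e^{-\tau^2|\mathbf k+\mathbf G|^2/4}\,\big|(\mathbf k+\mathbf G)\cdot\mathbf S_{\mathbf G}\big|^2 ,$$

where $\mathbf G$ runs over the reciprocal lattice and $\mathbf S_{\mathbf G}=\sum_\alpha e^{i\mathbf G\cdot\mathbf e_\alpha}\mathbf u_\alpha$. The phases are $\pm1$, so $\mathbf S_{-\mathbf G}=\mathbf S_{\mathbf G}$.

For $s^0$ the first three shells, $G=2\pi/\sqrt3,\ 2\pi,\ 4\pi/\sqrt3$, have $|\mathbf G\cdot\mathbf S_{\mathbf G}|=0,\ 4\pi,\ 0$. Later shells contribute less than $10^{-8}$ to $\epsilon$. Up to that amount $\epsilon=16\pi^2\operatorname{erfc}(\pi)/\sqrt3$, and so $\epsilon<0.00082$.

Drop $\mathbf G=0$ and pair $\mathbf G$ with $-\mathbf G$. Apply

$$\omega_+|x_+|^2+\omega_-|x_-|^2\ge\frac{|x_++x_-|^2}{\omega_+^{-1}+\omega_-^{-1}}$$

with $x_\pm=(\mathbf G\pm\mathbf k)\cdot\mathbf S_{\mathbf G}$, and then use $\cosh x\le e^{x^2/2}$. This bounds the sum below by the one with terms

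$$e^{-\tau^2G^2/4}\,e^{-k^2(\tau^2/4+\tau^4G^2/8)}\,|\mathbf G\cdot\mathbf S_{\mathbf G}|^2 .$$

The resulting form in $(\mathbf u_1,\mathbf u_2,\mathbf u_3)$ is positive semidefinite and has the symmetries that fix $s^0$. Thus $s^0$ is an eigenvector of it.

For $G=2\pi$, the weight $e^{-\pi^2\tau^2}$ on $\tau\ge1$ has $\langle\tau^2\rangle\le1+\pi^{-2}$ and $\langle\tau^4\rangle\le1+2\pi^{-2}+2\pi^{-4}$. The mean coefficient of $k^2$ in the exponent is therefore below $6.4$. Allowing for the later shells, the eigenvalue is at least $\epsilon(1-\chi)$, where $\chi=\min(1,7k^2)$.

Resolve a spin on sublattice $\alpha$ into $t$ along $\mathbf e_\alpha$ and $w$ across it. Write $t_\alpha=t_0/\sqrt3+t_\alpha^\perp$ with $\sum_\alpha t^\perp_\alpha=0$. We have obtained

$$\langle u,(T_l-\epsilon)u\rangle\ge-\epsilon\,\big(|w|^2+|t^\perp|^2+\chi|t_0|^2\big).$$

Now compare this with $\mathcal D=\sum_{\langle ij\rangle}(t_i-t_j)^2$, which per cell equals

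$$\sum_\gamma\big[(1+\cos k_\gamma)|t_\alpha-t_\beta|^2+(1-\cos k_\gamma)|t_\alpha+t_\beta|^2\big].$$

The first part is at least $\frac32|t^\perp|^2$. In the second part, shrink $\mathbf k$ until $k^2=\chi/7$, which can only lower it. The three weights are then at most $1/14$ each, and their sum is at least $0.74\chi/7$. Moreover $|t_\alpha+t_\beta|^2\ge1.2|t_0|^2-9|t^\perp_\gamma|^2$. Together these give $8\mathcal D\ge|t^\perp|^2+\chi|t_0|^2$.

At a corner of a triangle, $t=-(p_\beta+p_\gamma)/2$ and $w=\frac{\sqrt3}2(p_\beta-p_\gamma)$. Inserting the triangle variables,

$$\sqrt{8\mathcal D}\le\Lambda+\sqrt{9/2}\,Q,\qquad \|w\|\le\sqrt{3/16}\,\Lambda+\sqrt{3/8}\,Q .$$

Summing over wave vectors,

$$\langle s,(T_l-\epsilon)s\rangle\ge-\epsilon\,(1.09\,\Lambda+2.21\,Q)^2\ge-0.00065\,W^2 .\tag{12}$$

**Sum.** The negative terms in (10)–(12) total at most

$$0.00177\,W^2\le0.00177\,\big[1.2\,(1.23\,\Lambda)^2+6\,(3Q)^2\big]\le0.0033\,\Lambda^2+0.1\,Q^2 .$$

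Combining this with (6), (7) and $J_s<0.1777$ proves (5).

## III. Six-Sublattice States

### A. Antiferromagnetic exchange

Start from $s^0$ and switch off the current on any set of 1-lines. On those lines $\mathbf e_2$ becomes $-\mathbf e_3$ and $\mathbf e_3$ becomes $-\mathbf e_2$, so every spin keeps unit length. Since $Ms^0=0$, the energy is the quadratic form of the removed currents. It follows exactly from the line fields of $M$ in (3):

$$\mathcal E_{\rm all}=\tfrac43(J-J_*),\qquad \mathcal E_{\rm alt}=\tfrac13\big[2(J-J_*)-\kappa\big].\tag{13}$$

The first state has all 1-lines switched off, and is a three-sublattice ferrimagnet. The second has every other 1-line switched off, and has six sites per cell.

We have $\mathcal E_{\rm alt}<0$ for $J<J_*+\kappa/2$. The vortex state is therefore not a ground state for $J<0.17832$, and the exchange above which it is the ground state satisfies

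$$0.1783<J_c/D\le0.181 .$$

In terms of the angle $\theta=\arctan(J/D)$ of Ref. [4], this places the boundary between $10.11^\circ$ and $10.26^\circ$, above the reported $10.01^\circ$.

We next compare with *all* three-sublattice states, including non-coplanar ones. At $J=J_*$, adding uniform currents to such a state leaves $\langle s,Ms\rangle$ unchanged. We may choose them to cancel the in-plane part of $\mathbf L$. Then (5) and (6) show that $\langle s,Ms\rangle\ge0$.

Since $M$ depends on $J$ through $J(\mathcal N+2)$, and $0\le\mathcal N+2\le6$, every three-sublattice state has

$$\mathcal E\ge-3\max(J_*-J,\,0).$$

By (13), the six-sublattice state is strictly lower whenever

$$J_*-\kappa/7<J<J_*+\kappa/2 .\tag{14}$$

This proves statement 2. Reference [4] noticed a shift of the lowest Luttinger-Tisza eigenvalue away from $\mathbf k=0$ near this coupling, but found no corresponding spin state.

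### B. Weak ferromagnetic exchange

Consider a planar three-sublattice state with spin angles $\theta_\alpha$, and let $\vartheta_\gamma$ be the angle of $\mathbf e_\gamma$. By symmetry, the dipolar sum within a sublattice is isotropic in the plane. The sum between sublattices $\alpha$ and $\beta$ is $-b-gP_\gamma$, where $P_\gamma$ is the reflection fixing $\mathbf e_\gamma$. Up to a constant, the energy per cell is

$$h=-b_J\sum_\gamma\cos(\theta_\alpha-\theta_\beta)-g\sum_\gamma\cos(\theta_\alpha+\theta_\beta-2\vartheta_\gamma),\qquad b_J=b-2J .$$

Here $b=7Z/48=1.609151$, where $Z=11.034176$ is the sum of $r^{-3}$ over the triangular lattice. Comparison with the odd sum in (3) gives $g=2b-4J_*=2.507212$.

The ferrimagnet of Refs. [4,6,7] has angles $(0,\phi,-\phi)$ with $0\le\phi\le60^\circ$. For $b_J\ge1.6$ its energy is convex on $[0,45^\circ]$ and increasing on $[45^\circ,60^\circ]$. Its minimum $h_F(J)$ is thus at the solution of

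$$b_J(\sin2\phi+\sin\phi)=g\sin(120^\circ-\phi).$$

At $J=0$ this gives $\phi=36.39^\circ$. With the omitted constant $-3Z/32$, the energy per spin is $-2.38895$, in agreement with Refs. [6,7].

Now point sublattice 1 along $90^\circ$. Give sublattices 2 and 3 the angles $(\theta_2,\theta_3)$ on even 1-lines, and the mirror image $(180^\circ-\theta_3,\,180^\circ-\theta_2)$ on odd ones. This is a dense stacking of domain walls of the kind seen in the simulations of Ref. [6].

The two three-sublattice patterns being mixed have the same $h$. Half their difference is $(u,-v)$ on sublattice 2 and $(u,v)$ on sublattice 3, where

$$u=\tfrac12(\cos\theta_2+\cos\theta_3),\qquad v=\tfrac12(\sin\theta_3-\sin\theta_2).$$

Alternating this difference from line to line changes only its interaction between lines an odd number of spacings apart, whose sign is reversed. The $u$ part is uniform along a line and is governed by (2). The $v$ part is staggered, and its sum follows from $\sum_x(-1)^x(x^2+y^2)^{-1/2}=4\sum_{m=1,3,\dots}K_0(\pi my)$. The cross term vanishes by mirror symmetry. Per three spins, the energy is exactly

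$$h_6=h(90^\circ,\theta_2,\theta_3)-4\kappa\,u^2-\kappa'v^2,\qquad \kappa'=16\pi^2\!\!\sum_{m,n=1,3,\dots}\!\!m^2K_0''(\sqrt3\pi mn)=0.43200 .\tag{15}$$

The choices $(\theta_2,\theta_3)=(26^\circ,60^\circ)$ and $(30^\circ,60^\circ)$ give

$$h_6^{(1)}=-2.13343\,b_J-2.69793,\qquad h_6^{(2)}=-2.23205\,b_J-2.52376 .$$

We compare them with the ferrimagnet at three couplings:

| $\phi$ | $b_J$ | $J$ | $h_F$ | $h_6^{(1)}$ | $h_6^{(2)}$ |
|---|---|---|---|---|---|
| $36^\circ$ | 1.620360 | $-0.0056$ | $-6.1539$ | $-6.1549$ | |
| $30^\circ$ | 1.835406 | $-0.1131$ | $-6.6039$ | $-6.6136$ | $-6.6205$ |
| $27^\circ$ | 1.982393 | $-0.1866$ | $-6.9426$ | | $-6.9486$ |

The function $h_F$ is concave in $J$, being a minimum of linear functions, and each $h_6^{(i)}$ is linear. The inequality $h_6^{(i)}<h_F$ at two couplings therefore holds between them. This proves statement 3. In particular, an exchange of only $-0.006D$ is enough to displace the accepted ground state of purely dipolar Kagome spins.

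## IV. Spin-waves

Let $J'=J-0.181>0$. Small deviations from $s^0$ are described by the conjugate variables $w$ and $z$. Because $Ms^0=0$, their harmonic Hamiltonian is

$$\tfrac12\langle w,M_ww\rangle+\tfrac12\langle z,M_zz\rangle ,$$

where $M_w$ is the restriction of $M$ to in-plane transverse fields. For spin length $S$, the values $(S\hbar\omega)^2$ are the eigenvalues of $M_wM_z$.

Put $y=\mathcal N+2$, with spectrum in $[0,6]$. A purely transverse field has $\Lambda^2=\langle w,(3-y/2)w\rangle$. On each triangle $C=\pm(2/\sqrt3)\sum_{i\in\triangle}w_i$, so $\sum_\triangle C^2=\frac43\langle w,yw\rangle$. Equations (5) and (6) give

$$M_w\ge J'(3-y/2)+\tfrac43y,\qquad M_z\ge J'y+2 .$$

The lowest eigenvalue of a product of two positive operators is monotone in each factor. The two lower bounds commute, and their product is

$$6J'+y\Big[\tfrac83-J'+\tfrac43J'y+J'^2(3-y/2)\Big].$$

The bracket is positive. For $y\ge1$ this is immediate, and for $y\le1$ it follows from $\frac83-J'+\frac52J'^2>0$. Restoring units, every branch at every wave vector satisfies

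$$\hbar\omega(\mathbf k)\ \ge\ \frac1S\sqrt{6D\,(J-0.181D)} .\tag{16}$$

The $\sqrt{JD}$ scaling was found for the truncated interaction in Ref. [8], and numerically for the full one in Refs. [4,8]. Equation (16) proves it as a lower bound for the full interaction.

## V. Spin Correlations and Experimental Probes

We first apply these results to an ideal plane with the parameters used for SCGO in Ref. [2]: $D\simeq0.4$ K, an exchange of order $100$ K, and $S=3/2$. The ground state is coplanar. By (6), *any* arrangement of moments normal to the plane lies at least $D+J/3$ per spin above it. Equation (16) gives a harmonic gap of at least about $10$ K, well above the observed freezing temperature. Harmonic spin-waves about the dipolar ground state of such a plane therefore cannot supply the measured $T^2$ specific heat.

The response to a field normal to the plane is also exact. A uniform $z$ is an eigenvector of the positive operator $M_z$, with eigenvalue

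$$h_s=17Z/24+4J-\lambda=6J+11.91D .$$

Add the term $-h_z\sum_iz_i$ to $H$. The normal part of the energy has its unique minimum at $z=h_z/h_s$. The in-plane part is minimized by multiples of $s^0$. For $J>0.181D$ and $|h_z|\le h_s$, the ground states are thus exactly

$$\pm\sqrt{1-z^2}\,\mathbf s^0+z\,\hat{\mathbf z}.$$

The magnetization is linear up to saturation, with a susceptibility $1/h_s$ set mainly by the exchange.

Finally, (5) constrains the regime left open in Ref. [4]. It gives $\mathcal E\ge-\frac13(0.181-J)\,\overline{|\mathbf L|^2}$, where the bar is an average over triangles. For $J<J_*$, any state at least as low as the first state in (13) must then have

$$\overline{|\mathbf L|^2}\ \ge\ \frac{4(J_*-J)}{0.181-J}.$$

The mean squared moment per triangle is zero above $J=0.181D$, but exceeds 3 once $J\le0.168D$. Below that coupling the ground state cannot be a weak modulation of $120^\circ$ order. The states of Sec. III double the unit cell, and would show Bragg peaks at the midpoints of the Brillouin-zone edges.

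## VI. Conclusion

For the classical Kagome antiferromagnet with the full dipolar interaction, we have proved that the two vortex states are the only ground states above an exchange threshold, which we located to within 1.6%. Their harmonic spin-waves have an explicit gap. The line currents behind the proof also yield six-sublattice states that overturn two parts of the three-sublattice phase diagram.

We have not proved that these six-sublattice states are themselves ground states, and the exact ground state for $J\le0.181D$ remains open. The results concern one undiluted plane of classical spins at zero temperature, together with its harmonic excitations. They do not establish a finite-temperature transition, and they do not include the bilayer structure and dilution of SCGO.
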